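# Viscous regularization of shell crossings in Lemaitre-Tolman-Bondi collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giving a bulk viscosity $\varepsilon$ to a contracting, spherically symmetric annulus of dust, we show that the Einstein equations have a smooth solution for as long as the areal radius stays positive. Shell crossing singularities (SCS) therefore do not form, however small the viscosity or large the data, even in trapped regions. As $\varepsilon\to0$, the solutions converge at the rate $\sqrt\varepsilon$ to a Lipschitz spacetime that solves the dust field equations in the sense of distributions. This limit agrees with the Lemaitre-Tolman-Bondi (LTB) solution up to the first SCS, where a timelike thin shell is born. Layers that meet stay together, and neither this property nor the junction conditions are assumed. No genericity condition on the data is needed. Whenever a shell forms, the peak density of the viscous solution is at least $e^{c/\varepsilon}$.

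## 1. Introduction

Smooth spherical dust can reach infinite density at a positive radius, where neighbouring layers run into one another [1]. These SCS are mild enough that the spacetime should continue, but the dust equations do not say how. Lasky, Lun and Burston [2] described LTB and vacuum regions in one generalized Painleve-Gullstrand (PG) patch and characterized the marginally bound data that produce an SCS. Like Nolan [3], they treated the SCS as a shock in the mass function, and to move it they added an artificial viscosity to the mass equation. That term does not come from an energy-momentum tensor. It is now known that the resulting shock has no continuous induced metric, and that the one PG shock which does can become spacelike [4, 5].

Two other continuations have been studied. In the first, the layers pass through each other [6], and Bick [7] has constructed spacetimes containing the resulting caustics. In the second, they accumulate on a thin shell obeying Israel's junction conditions [8, 9]. The closest work to ours is that of Smith [10]. For generic collapsing clouds he constructs a maximal piecewise smooth development with finitely many thin shells. It is unique under a "propagation condition" which, in particular, makes colliding shells stick. Smith expects this condition to arise in the pressureless limit of a fluid. To our knowledge, no continuation of this kind has been derived from a smooth matter model.

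We give such a derivation by making the viscosity of [2] part of the matter, using Eckart's law [11]. The first result (Theorem 4.1) is a large data existence theorem for the viscous Einstein equations: the only possible breakdown is $r\to0$. The second (Theorem 5.1) is that the whole family of viscous spacetimes converges, with a rate, to a dust spacetime with thin shells. Both hold for bound, marginally bound and unbound data, and the crossings may be degenerate or infinite in number.

The results have three restrictions. The cloud is an annulus around a cavity or a central mass, so a regular centre, which [10] includes, is not treated. No volume element may be expanding initially, although this is automatic for marginally bound collapse. Finally, convergence is proved up to the advanced time at which the inner edge of the cloud reaches $r=0$. Eckart's theory is acausal [12], and we use it only as a covariant regularization.

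Several ideas come from Newtonian gas dynamics. The relation between compression and time-integrated stress is used in [13], and Boudin [14] used a bound on the expansion rate to take the inviscid limit of a pressureless gas. Sticky particles were related to scalar conservation laws in [15], and our comparison of monotone maps in $L^2$ adapts [16]. Obtaining spacetime integrals from the wave equation for $r$ is familiar from extension principles such as [17].

Sections 2 and 3 set up the equations and the data. Section 4 constructs the viscous solution, and section 5 takes its limit. Section 6 describes the shocks, and the parabolic regularity theory is in the appendix. We set $G=c=1$ and absorb a factor $4\pi$ into the density and pressure, so that $G_{\mu\nu}=2T_{\mu\nu}$.

## 2. The Metric

### 2.1 Field equations

Dust with bulk viscosity $\varepsilon>0$ has

$$T_{\mu\nu}=(\rho+p)u_\mu u_\nu+p\,g_{\mu\nu},\qquad p=-\varepsilon\Theta,\qquad \Theta:=\nabla_\mu u^\mu .\tag{1}$$

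In comoving coordinates,

$$ds^2=-\alpha^2dt^2+A^2dx^2+r^2d\Omega^2 .\tag{2}$$

A dot denotes the derivative along $u=\alpha^{-1}\partial_t$, and a prime the derivative along $e=A^{-1}\partial_x$. We write $d\tau=\alpha\,dt$, $d\sigma=A\,dx$ and $dV=d\tau\wedge d\sigma$, and define

$$U=\dot r,\quad \Gamma=r',\quad a=\frac{\alpha'}{\alpha},\quad \theta=\frac{\dot A}{A},\quad f=1-\frac{2M}{r}=\Gamma^2-U^2 .$$

Then $\Theta=\theta+2U/r$, and the field equations take the Misner-Sharp form [18]

$$\begin{aligned}
\dot U&=\Gamma a-M/r^2-rp, & U'&=\Gamma\theta,\\
\dot\Gamma&=Ua, & \Gamma'&=U\theta+M/r^2-r\rho,\\
\dot M&=-r^2pU, & M'&=r^2\rho\Gamma,\\
\dot\rho&=-(\rho+p)\Theta, & p'&=-(\rho+p)a,\\
\dot\theta+\theta^2-a'-a^2&=K, & K&:=2M/r^3-\rho-p .
\end{aligned}\tag{3}$$

### 2.2 Governing equations

Let $J=r^2A$ be the volume element, so that $\dot J=\Theta J$. An SCS is a zero of $J$ at positive $r$. Computing $\dot\Theta$ from (3) gives a parabolic equation for the pressure,

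$$p_t=\frac{\varepsilon}{J}\,\partial_x\!\left(\frac{r^2\alpha\,p_x}{A(\rho+p)}\right)+\varepsilon\alpha Q,\qquad Q=\theta^2+\frac{2U^2}{r^2}+\rho+3p .\tag{4}$$

Along a flow line, with a subscript $0$ denoting initial values,

$$I:=\int_0^t p\,d\tau=\varepsilon\log\frac{J_0}{J},\qquad (J\rho)_t=\frac{\alpha Jp^2}{\varepsilon}.\tag{5}$$

Thus an SCS would require an infinite impulse $I$. To bound $I$ we use three further consequences of (3). With $\omega=a\,d\tau+\theta\,d\sigma$ and $k=\Gamma-U$, they are

$$d\omega=K\,dV,\tag{6}$$

$$dk=-k\omega+\Big(\frac M{r^2}+rp\Big)d\tau+\Big(\frac M{r^2}-r\rho\Big)d\sigma,\tag{7}$$

$$(Ar^2U)_t-(\alpha r^2\Gamma)_x=\alpha A\,(2M+r^3\rho-r^3p-2r).\tag{8}$$

## 3. Initial and Boundary Conditions

The matter initially occupies $0<x_-\le x\le x_+$, with $r=x$. The data are smooth functions $M_0(x)$ and $U_0(x)$ satisfying

$$M_0\ge0,\quad \partial_xM_0>0,\quad U_0<0,\quad \partial_x(x^2U_0)\le0,\quad E:=U_0^2-\frac{2M_0}{x}>-1 .\tag{9}$$

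Here $E$ is the LTB energy function. The constraints give

$$\Gamma_0=A_0^{-1}=\sqrt{1+E},\qquad \rho_0=x^{-2}\partial_xM_0,\qquad p_0=-\varepsilon x^{-2}\partial_x(x^2U_0).$$

For $E=0$ the fourth condition in (9) holds automatically, since $x^2U_0=-\sqrt{2M_0x^3}$.

The edges $x=x_\pm$ are free, so we impose $p=0$ there. By (3) the edge masses $M_\pm=M_0(x_\pm)$ are then constant, and the cloud joins Schwarzschild regions with these masses. We fix $t$ by setting $\alpha=1$ on the outer edge.

Smoothness also requires all proper time derivatives of $p$ to vanish at the two corners. We call such data *compatible*. By (4), the $j$th condition fixes $\partial_x^{2j}p_0$ at a corner in terms of lower derivatives, and leaves the odd derivatives free.

Dust data are usually not compatible, so for small $\varepsilon$ we alter $U_0$ within a distance $\varepsilon$ of each edge. There we choose $x^2U_0^\varepsilon$ to be nonincreasing with bounded slope, and to differ from $x^2U_0$ by $\pm\varepsilon$ at $x_\mp$. Borel's lemma lets us also give it a compatible Taylor series, with $\pm\partial_xp_0>0$ at $x_\mp$. The new data satisfy (9), together with

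$$|U_0^\varepsilon-U_0|\le C\varepsilon,\qquad |\partial_xU_0^\varepsilon|\le C,\qquad U_0^\varepsilon=U_0\ \text{ on }[x_-+\varepsilon,\,x_+-\varepsilon].\tag{10}$$

Compatible data have a unique smooth solution for a short time (see the appendix).

## 4. Classical Solution

Fix $\delta>0$ and consider any time interval of existence on which $r\ge\delta$. Positive constants $c,C$ may depend on $\delta$, on $M_0$, and on upper bounds for $\varepsilon$, $|U_0|^{\pm1}$, $|\partial_xU_0|$ and $1/\Gamma_0$. They are therefore uniform for the family (10). Constants $c_\varepsilon,C_\varepsilon$ may depend on $\varepsilon$ and the data in any way. Neither kind depends on the time interval.

### 4.1 Signs

While $\rho$ and $\rho+p$ are positive, $Q\ge3p$, and the maximum principle for (4) gives $p\ge0$. Then $\dot\rho\ge0$, so these conditions persist. Hence

$$p\ge0,\qquad \Theta\le0,\qquad \rho\ge\rho_0,\qquad J\le J_0 .$$

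Since $p$ vanishes at the edges, $a\le0$ on the inner edge and $a\ge0$ on the outer edge.

By a *ray* we mean an ingoing null curve, with tangent $u-e$. Traced backwards, every ray reaches the set $\mathcal B$ formed by the initial slice and the outer edge. Equation (7) reads $dk=-k\omega+r(\rho+p)d\tau$ on a ray and $dk=-k\omega+M_\pm r^{-2}d\tau$ on an edge. As $k>0$ initially, $k>0$ everywhere.

We next show that the collapse cannot stall. Let $W=r^2U$, choose $0<c_0<\delta^2\min(\tfrac12,\min|U_0|)$, and suppose there is a first time at which $\max_xW=-c_0$. Up to this time $\dot\Gamma=Ua\ge0$ on the inner edge. Therefore $\Gamma>0$, $\dot U\le0$ and $W<-c_0$ there.

Since $W'=r^2\Gamma\Theta$, the function $W$ is nonincreasing in $x$ where $\Gamma>0$ and nondecreasing where $\Gamma<0$. Its maximum is thus attained either where $\Gamma=0$, or on the outer edge with $\Gamma<0$. In both cases $\Gamma a\le0$, and $k>0$ gives $\Gamma^2\le U^2$, that is, $2M\ge r$. As $|U|<\frac12$ at this point,

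$$\dot W=2rU^2+r^2\Gamma a-M-r^3p\le r\big(2U^2-\tfrac12\big)<0 .$$

This contradicts the choice of a first time.

Consequently $U\le-c$, $r\le x_+$ and $M\ge M_0(x)$. Every flow line has proper length at most $C$, and in particular $t\le C$.

### 4.2 Uniform bounds

From $J\le J_0$, equation (5), and the inequality $J\log(J_0/J)\le J_0$, we obtain

$$A\le C,\qquad AI\le C\varepsilon,\qquad \int dV\le C,\qquad \int p\,dV=-\varepsilon\iint\frac{J_t}{r^2}\,dx\,dt\le C\varepsilon .\tag{11}$$

Integrate (8) between the initial slice and the slice $t$. Since $M\ge0$ we have $|\Gamma|\le1+|U|$, so each edge contributes at most $C\int(d\tau+|dr|)\le C$. The term on the final slice has a favourable sign because $U<0$. Thus

$$\int(M+\rho)\,dV+\int_t|U|\,d\sigma\le C,\qquad\text{and so}\qquad\int|K|\,dV\le C.\tag{12}$$

Integrating (6) over the same region gives

$$\int_t\theta\,d\sigma=\int_0\theta\,d\sigma+\int_{x_+}|a|\,d\tau+\int_{x_-}|a|\,d\tau+\int K\,dV .$$

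The positive part of $\theta$ is at most $2|U|/r$, whose integral is bounded by (12). It follows that

$$\int_t|\theta|\,d\sigma+\int_{x_\pm}|a|\,d\tau\le C.\tag{13}$$

Any segment of a ray or flow line can be closed up by pieces of slices and of the outer edge. By (6), (12) and (13), $|\int\omega|\le C$ on every such segment.

Equation (7) now gives $c\le k\le C$ on the edges, and then $k\ge c$ along every ray. On a slice, substituting $2M/r=1-k(k+2U)$ into (7) gives

$$k'+r\rho\le k\Big(|\theta|+\frac{|U|}{r}\Big)+\frac1{2r}.$$

Integrating outwards from the inner edge yields $k\le C$ and $\int\rho\,d\sigma\le C$. Since $\Gamma<k$, the equation for $M'$ then bounds $M$. Hence $\Gamma+U=f/k$ is bounded, and so are $U$ and $\Gamma$.

Integrating $d\log k$ along a flow line now bounds $I$. Using also (5), (13) and $p=-\varepsilon\Theta$, we have

$$\begin{gathered}
c\le k\le C,\qquad |U|+|\Gamma|+M+I\le C,\\
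\int_t(\rho+|\Gamma'|)\,d\sigma\le C,\qquad \int_t p\,d\sigma\le C\varepsilon,\qquad \int p^2\,dV\le C\varepsilon .
\end{gathered}\tag{14}$$

In particular, $J\ge J_0e^{-C/\varepsilon}$.

### 4.3 Continuation

It remains to bound $\rho$, $p$ and the lapse at fixed $\varepsilon$. Define

$$\mathcal E=\int p^2J\,dx,\quad \mathcal D=\int(\rho+p)a^2\alpha J\,dx,\quad S=\max_x\alpha p^2,\quad \psi=\int\alpha(1+\rho+p^2)J\,dx .$$

By (11), (12) and (14), $\int\psi\,dt\le C$. We have $(\alpha p^2)'=-(2\rho+p)\alpha pa$, and $p$ vanishes at the edges. The Cauchy-Schwarz inequality and (14) therefore give $S\le C(S\mathcal D)^{1/2}$, that is, $S\le C\mathcal D$.

Multiply (4) by $2Jp$ and integrate. Using $J_t\le0$ and $Q\le C_\varepsilon(1+\rho+p^2)$,

$$\begin{aligned}
\mathcal E_t+2\varepsilon\mathcal D&\le C_\varepsilon S^{1/2}\int\alpha^{1/2}(1+\rho+p^2)J\,dx\\
&\le C_\varepsilon\big(S\psi(1+\mathcal E)\big)^{1/2}\le\varepsilon\mathcal D+C_\varepsilon\psi\,(1+\mathcal E).
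\end{aligned}\tag{15}$$

Gronwall's inequality gives $\int(\mathcal D+S)\,dt\le C_\varepsilon$. Equation (5) and the lower bound on $J$ then give $\rho\le C_\varepsilon$.

For the lapse, put $\mu=\alpha(\rho+p)$. By (3), $\mu_x=\alpha\rho_x$ and $\varepsilon\rho_t=\mu p$, so

$$\varepsilon\rho_{xt}=\alpha p\,\rho_x+\mu p_x .\tag{16}$$

The integrating factor is $e^{I/\varepsilon}\le C_\varepsilon$. Since $\int p^3dV\le C\int S\,dt$, the source satisfies

$$\iint|\mu p_x|\,dx\,dt\le C\Big(\int\mathcal D\,dt\Big)^{1/2}\Big(\int(\rho+p)^3dV\Big)^{1/2}\le C_\varepsilon .$$

Thus $\int|\rho_x|\,dx\le C_\varepsilon$ on every slice. Now $(\log\mu)_x=\rho_x/(\rho+p)$, and $\mu=\rho_0(x_+)$ on the outer edge. Therefore $c_\varepsilon\le\mu\le C_\varepsilon$.

It follows that $\alpha Q\le C_\varepsilon(1+p)$, and the maximum principle for (4) gives $p\le C_\varepsilon$. Hence $\alpha$ is bounded above and below, and (4) is uniformly parabolic. The appendix shows that these bounds allow the solution to be continued. Since $t\le C$ while $r\ge\delta$, we have established the following.

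**Theorem 4.1 (Absence of shell crossings).** *For every $\varepsilon>0$ and all compatible data satisfying (9), the Einstein equations with source (1) have a unique smooth solution (2) on $[0,T)\times[x_-,x_+]$, where $T\le\infty$ and $\min_xr\to0$ as $t\to T$. While $r\ge\delta>0$, the density and pressure are bounded and $J\ge J_0e^{-C/\varepsilon}$.*

## 5. Weak Solution

We now fix dust data (9) and let $\varepsilon\to0$ in the family (10).

### 5.1 Advanced time

We first check that the viscous solution survives until its inner edge is close to $r=0$. By (3), $0\le M-M_0\le CI$. Let $(\sigma_1,\sigma_2)$ be a maximal interval of a slice on which $\Gamma<0$. As $M_0$ is increasing, for $\sigma$ in this interval

$$c\int_\sigma^{\sigma_2}|\Gamma|\,d\sigma\le M(\sigma)-M(\sigma_2)\le M(\sigma)-M_0(\sigma)\le CI(\sigma).$$

Integrating gives $\int(\sigma-\sigma_1)|\Gamma|\,d\sigma\le C\int I\,d\sigma$. Also $\Gamma(\sigma_1)=0$, because $\Gamma>0$ on the inner edge. Splitting the interval at $\sigma_1+\sqrt\varepsilon$,

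$$\int|\Gamma|\,d\sigma\le\sqrt\varepsilon\int|\Gamma'|\,d\sigma+\frac{C}{\sqrt\varepsilon}\int I\,d\sigma .$$

Summing over all such intervals and using (11) and (14), we find $\min_xr\ge r(t,x_-)-C\sqrt\varepsilon$. Apply this with $\delta/2$ in place of $\delta$. By Theorem 4.1, for small $\varepsilon$ the solution exists, with uniform bounds, until its inner edge reaches $r=\delta$.

We compare different viscosities on rays. Label the initial slice by $\xi=M_0(x)$, write $x=X_0(\xi)$, and use the dust data to define

$$h_0=\frac1{X_0k_0\Gamma_0},\qquad y_0=\exp\Big(-\int_\xi^{M_+}h_0\,d\xi\Big),\qquad v_0=\int_{x_-}^{x}\frac{dx}{y_0k_0\Gamma_0}.$$

In each viscous spacetime, let $v$ be constant on rays and equal to $v_0$ on the initial slice. Write $dv=(d\tau+d\sigma)/q$ and $y=q/k$. On the outer edge, fix $v$ by keeping $y$ constant. Then

$$ds^2=-y^2f\,dv^2+2y\,dv\,dr+r^2d\Omega^2,\tag{17}$$

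with $\partial_r=(e-u)/k$, $qu=\partial_v+qU\partial_r$ and $dV=y\,dv\wedge dr$. Continuing $M$ and $y$ across the edges as constants in $r$ includes both vacuum regions in this patch.

Because $dv$ is closed, $d\log q+\omega=H\,dv$ for some function $H$. This function is smooth except across the ray from the outer corner. Section 4.2 then gives $c\le q,y\le C$, and hence $v\le C$. Setting $\kappa=H+yf/r$ and subtracting (7),

$$d\log y=\Big(\kappa-\frac{y(r-M)}{r^2}\Big)dv-\frac{rp}{k}\,d\tau+\frac{r\rho}{k}\,d\sigma .\tag{18}$$

From (3), (6) and (18),

$$M_r=\frac{r^2(\rho\Gamma+pU)}{k},\qquad(\log y)_r=\frac{r(\rho+p)}{k^2},\qquad H_r=-yK .$$

These give $(yf)_r=y\,[r(p-\rho)+2M/r^2]$, and therefore

$$\kappa_r=y\Big(2p-\frac f{r^2}\Big),\qquad y_v+\tfrac12(y^2f)_r=yH .\tag{19}$$

The coefficient of $dv$ in (18) vanishes on the outer edge. By the choice of $v_0$, it vanishes on the initial slice wherever $U_0^\varepsilon=U_0$, and it is bounded elsewhere on that slice. Since $\int p\,dr\le C\int(\log y)_r\,dr\le C$, the function $\kappa$ is bounded.

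### 5.2 Mass tracks

Viscous work changes $M$ along flow lines, so we use a nearby family of curves. For $M_-\le\xi\le M_+$, the *track* $r=X(v,\xi)$ starts at $v=v_0(\xi)$, $r=X_0(\xi)$, and solves

$$X_v=qU+\frac{qk}{\rho+p}\Big(p-\frac D{X^3}\Big),\qquad D:=M-\xi .\tag{20}$$

From now on a subscript $v$ denotes the derivative along a track, unless stated otherwise.

The edges are the tracks $\xi=M_\pm$. The right side of (20) increases with $\xi$, so all other tracks stay between them. A track cannot return to the initial slice, since there it would have $D\ge0$, and its $u$-component $q(\rho+D/r^3)/(\rho+p)$ would be positive.

By (18), equation (20) is equivalent to

$$(\log y)_v=\kappa-\frac{y(X-\xi)}{X^2}.\tag{21}$$

Let $h=(\log y)_\xi$, so that $X_\xi=hk^2/[X(\rho+p)]$. Equation (18) shows that $h=1/(rk\Gamma)=h_0+O(\varepsilon)$ on the initial slice. Differentiating (21) in $\xi$ and using (19),

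$$h_v=\frac{y}{X^2}\big(1-h(X-\xi)\big)+\eta,\qquad \eta=2y\Big(p+\frac{D}{X^3}\Big)X_\xi .\tag{22}$$

The ratio $\eta/h$ is bounded, so $c\le h\le C$. Thus the tracks foliate the matter, $0<X_\xi\le C$, and $X_v$, $y_v$, $h_v$ are bounded.

Equation (20) can also be written as $X_v=yf-y(M_r/r+D/r^2)/(\log y)_r$. Multiplying by $yhX^2$ and using $M_rX_\xi=1+D_\xi$, we obtain the exact relation

$$yhX^2X_v=y^2X\big(h(X-2\xi)-1\big)-\Pi_\xi,\qquad \Pi:=y^2XD .\tag{23}$$

The function $\Pi$ vanishes at both ends of every ray through the matter.

To estimate $D$, regard $\xi$ as a function on spacetime. Then $\xi_r=(\log y)_r/h$, and (20) gives, along a flow line,

$$\dot D=-r^2pU+\frac1{kh}\Big(rp-\frac D{r^2}\Big).\tag{24}$$

Since $p\ge0$, $U<0$ and $D=0$ initially, we conclude that $0\le D\le CI$.

On a ray $dr=kA\,dx$, so (11) gives $\int D\,dr\le C\varepsilon$. Also $0\le\eta\le C$, and $\iint\eta\,d\xi\,dv\le C\int(p+D)\,dV\le C\varepsilon$. Finally, $|X_v-qU|\le C\eta$ by (20). Together these give

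$$0\le\Pi\le CI,\qquad\int\Pi X_\xi\,d\xi\le C\varepsilon,\qquad\iint\big(\eta^2+(X_v-qU)^2\big)\,d\xi\,dv\le C\varepsilon .\tag{25}$$

### 5.3 Convergence

For $v\le v_0(\xi)$, give $X$, $h$ and $y$ their initial values and set $\Pi=0$. Then $\log y=-\int_\xi^{M_+}h\,d\xi+O(\varepsilon)$. The expected limit system, for $v>v_0(\xi)$, is

$$\begin{gathered}
h_v=\frac{y}{X^2}\big(1-h(X-\xi)\big),\qquad y=\exp\Big(-\int_\xi^{M_+}h\,d\xi\Big),\\
yhX^2X_v=y^2X\big(h(X-2\xi)-1\big)-\Pi_\xi,\\
X_\xi\ge0,\qquad\Pi\ge0,\qquad\Pi X_\xi=0 .
\end{gathered}\tag{26}$$

We impose $(X,h,\Pi)=(X_0,h_0,0)$ for $v\le v_0(\xi)$, and $\Pi=0$ at $\xi=M_\pm$. A *solution* on $[0,v_1]$ means that $X$ is positive and Lipschitz, $h$ is positive, the functions $h^{\pm1}$, $h_v$, $\Pi$, $\Pi_\xi$ are bounded, and (26) holds almost everywhere.

Consider two triples $(X_i,h_i,\Pi_i)$. Each is either a viscous solution with viscosity $\varepsilon_i$, or a solution of (26), in which case we put $\varepsilon_i=\eta_i=0$. Let $w=X^3/3$, let $\Delta$ denote the difference, and set

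$$\mathcal N(v)=\int\big[y_1h_1(\Delta w)^2+(\Delta h)^2\big]\,d\xi .$$

The left sides of (23) differ by $y_1h_1\Delta w_v+w_{2,v}\Delta(yh)$. Moreover $w_{2,v}$ and $(y_1h_1)_v$ are bounded, and $|\Delta y|\le C(\sqrt{\mathcal N}+\varepsilon_1+\varepsilon_2)$. Integrating the $\Pi$ term by parts,

$$\frac{d\mathcal N}{dv}\le C\mathcal N+C(\varepsilon_1+\varepsilon_2)^2+C\int(\eta_1^2+\eta_2^2)\,d\xi+2\int\Delta\Pi\,\Delta w_\xi\,d\xi .$$

Both $\Pi_i$ and $w_{i,\xi}$ are nonnegative, so the last integrand is at most $\Pi_1w_{1,\xi}+\Pi_2w_{2,\xi}$. By (25) and Gronwall's inequality,

$$\mathcal N(v)\le C(\varepsilon_1+\varepsilon_2).\tag{27}$$

In particular, (26) has at most one solution.

Let $v_\varepsilon(\delta)$ be the advanced time at which the inner edge reaches $r=\delta$, and put $v_*=\sup_\delta\liminf_{\varepsilon\to0}v_\varepsilon(\delta)$. Fix $v_1<v_*$. On $[0,v_1]$, estimate (27) shows that $X^\varepsilon$ and $h^\varepsilon$ are Cauchy in $L^2(d\xi)$. The $X^\varepsilon$ are uniformly Lipschitz, so $X^\varepsilon$ and $y^\varepsilon$ converge uniformly. The derivatives of $X^\varepsilon$ converge weak-$*$, and by (23) so do $\Pi^\varepsilon_\xi$ and $\Pi^\varepsilon$.

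The equations and inequalities in (26) pass to the limit. So does the condition $\Pi X_\xi=0$, because

$$\iint\Pi X_\xi=-\iint\Pi_\xi X=-\lim\iint\Pi^\varepsilon_\xi X^\varepsilon=\lim\iint\Pi^\varepsilon X^\varepsilon_\xi=0 .$$

The limit therefore solves (26) on $[0,v_*)$. By (25) and $qU\le-c$, it has $X_v\le-c$ on $[0,v_1]$ wherever $v>v_0(\xi)$.

Suppose that $X(v,M_-)\ge2\delta$ for all $v<v_*$. Uniform convergence and the bound on $X^\varepsilon_v$ would then give $v_1+c\le v_\varepsilon(\delta)\le C$ for every $v_1<v_*$ and small $\varepsilon$, with $c,C$ independent of $v_1$. This contradicts the definition of $v_*$. Hence $X(v,M_-)\to0$ as $v\to v_*$.

Define the limiting mass $M(v,\cdot)$ as the generalized inverse of $X(v,\cdot)$, and set $y(v,r)=y(v,M(v,r))$. The $L^1$ distance between two monotone functions equals that between their inverses. Hence (27) and $\int D\,dr\le C\varepsilon$ give, on each ray with $v\le v_1$,

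$$\int_{r\le x_+}\big(|M^\varepsilon-M|+|y^\varepsilon-y|\big)\,dr\le C\sqrt\varepsilon .\tag{28}$$

The viscous flow lines, labelled by $M_0$, also converge to $X$, since $\int|\xi-M_0|\,dr\le C\int I\,dr\le C\varepsilon$ on each ray. Two flow lines are separated on a ray by $\int kJr^{-2}dx$, and $J$ is nonincreasing in time. In the limit,

$$X(v,\xi_2)-X(v,\xi_1)\le C\,\big[X(\tilde v,\xi_2)-X(\tilde v,\xi_1)\big]\tag{29}$$

whenever $\xi_1<\xi_2$ and $v_0(\xi_2)\le\tilde v\le v\le v_1$. Layers that have met therefore stay together.

### 5.4 Field equations in the limit

The coefficients of (17) jump wherever $X(v,\cdot)$ is constant on an interval. We remove the jumps with an affine parameter along the rays. Take $\delta$ below the inner radius, and define

$$\lambda=\int_\delta^ry\,dr,\qquad\Phi=(y^2f)\big|_{r=\delta}+2\int_\delta^ryH\,dr .$$

For the viscous solutions, (19) gives $\partial_v\lambda=\frac12(\Phi-y^2f)$ at fixed $r$. Thus (17) becomes

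$$ds^2=-\Phi\,dv^2+2\,dv\,d\lambda+r^2d\Omega^2,\qquad\Phi_\lambda=2H .\tag{30}$$

By (11), (19) and (28), $\sup_r|\kappa^\varepsilon-\kappa|\to0$ in $L^1(dv)$, with $r$ ranging over any bounded interval above $\delta$. The limit $\kappa$ is determined by $\kappa_r=-yf/r^2$ and by $\kappa=y(r-M)/r^2$ on $\mathcal B$. Hence (21) and (30) hold in the limit, with $H=\kappa-yf/r$.

The limits $M$ and $y$ are bounded, and Lipschitz in $v$ with values in $L^1(dr)$. Consequently $\kappa$, $\lambda$ and $\Phi$ are Lipschitz. Since $\lambda_r=y\ge c$, the function $r(v,\lambda)$ is Lipschitz too. So (30) is a Lipschitz metric.

Let $L(v,\xi)=\lambda(v,X(v,\xi))$. Taking weak limits in $L_v=\frac12(\Phi-y^2f)+yX_v$, we find

$$L_\xi=yX_\xi,\qquad L_v=\tfrac12(\Phi-q^2),\qquad q^2:=y^2\Big(1-\frac{2\xi}X\Big)-\frac{2\Pi}{X^2}-2yX_v\ge c .\tag{31}$$

The inequality follows from the viscous identity $q^2=y^2f-2yqU$ and (25). Thus the tracks are timelike, with $d\tau=q\,dv$.

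Two Lipschitz curves have the same derivative at almost every time at which they coincide. Apply this to rational labels and use monotonicity. For almost every $v$, it shows that $L_v$ and $q$ are constant on each interval where $X(v,\cdot)$ is constant. The velocity is therefore single valued.

Introduce the null vectors $\ell=\partial_\lambda$ and $n=\partial_v+\frac12\Phi\partial_\lambda$, and the Lipschitz functions $Y=1/y$ and $Z=y(1-2\xi/X)$ of $(v,\xi)$. Almost everywhere in spacetime, $\ell(r)=Y$ and $n(r)=Z/2$. The Einstein tensor of a Lipschitz metric is a well defined distribution [19], and for (30) it is

$$\begin{aligned}
G_{\ell\ell}&=-\frac2r\,\ell(Y), & G_{\ell n}&=\frac{\ell(Z)}r-\frac{2M}{r^3},\\
G_{nn}&=\frac{HZ-n(Z)}r, & G^\vartheta{}_\vartheta&=\ell(H)+\frac{\ell(Z)}r .
\end{aligned}\tag{32}$$

The angular component vanishes, because $H=\kappa-Z/r$, $\ell(\kappa)=-f/r^2$ and $YZ=f$.

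For the other components, let $\phi(v,\xi)$ be Lipschitz and regard it as a function of $(v,\lambda)$. Change variables by $\lambda=L(v,\xi)$ and integrate by parts against a test function. This shows that the measures $\ell(\phi)\,dv\,d\lambda$ and $n(\phi)\,dv\,d\lambda$ are the images under $(v,\xi)\mapsto(v,L)$ of

$$\phi_\xi\,dv\,d\xi\qquad\text{and}\qquad\big(\phi_vL_\xi+\tfrac12q^2\phi_\xi\big)\,dv\,d\xi .$$

For $\phi=Y$ or $Z$, the edge terms cancel against those of the vacuum regions. From (21), (26) and (31),

$$\begin{gathered}
Y_\xi=-hY,\qquad Z_\xi=-q^2hY+\frac{2\xi}{X^2}L_\xi+\partial_\xi\Big(\frac{2\Pi Y}{X^2}\Big),\\
Z_v=HZ-\frac{q^2\xi}{X^2}\quad\text{where }L_\xi>0 .
\end{gathered}\tag{33}$$

The total derivative in $Z_\xi$ contributes nothing. It vanishes almost everywhere on $\{\Pi=0\}$, and it integrates to zero over each component of $\{\Pi(v,\cdot)>0\}$, where $L$ and $q$ are constant.

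Let $\varsigma\,dv\,d\lambda$ be the image of the positive measure $(hY/X)\,dv\,d\xi$. Then (32) and (33) give

$$G_{\ell\ell}=2\varsigma,\qquad G_{\ell n}=-q^2\varsigma,\qquad G_{nn}=\tfrac12q^4\varsigma .$$

The unit tangent to the tracks is $u=(n-\frac12q^2\ell)/q$. These equations therefore say exactly that $G_{\mu\nu}=2\varrho\,u_\mu u_\nu$, with $\varrho=q^2\varsigma\ge0$.

Collecting these results, we arrive at the main theorem.

**Theorem 5.1 (Inviscid limit).** *Let the dust data satisfy (9), and let the viscous data be as in (10). There is $v_*\in(0,\infty]$ such that:*

1. *The system (26) has a unique solution on $[0,v_*)$, and its inner edge tends to $r=0$ as $v\to v_*$.*
2. *For each $v_1<v_*$ and all small $\varepsilon$, the viscous spacetime contains the region $v\le v_1$, and its metric coefficients obey (28).*
3. *The limit is a Lipschitz metric satisfying $G_{\mu\nu}=2\varrho\,u_\mu u_\nu$ in distributions, where $\varrho$ is a nonnegative measure and $u$ is a unit timelike vector field.*
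4. *The viscous flow lines converge to the flow lines of the limit. These move inwards and never separate once they have met.*

## 6. Shock Formation

A jump in $M$ is a maximal interval of labels on which $X(v,\cdot)$ is constant. At its ends $\Pi=0$. The third equation of (26) can be written as $X^2X_vy_\xi=\frac12X^2\partial_\xi[y^2(1-2\xi/r)]_{r=X}-\Pi_\xi$. Integrating it across the interval gives the shock speed

$$\frac{dr}{dv}=\frac{[y^2f]}{2[y]},\tag{34}$$

where brackets denote the jump. Equivalently, the induced metric is the same on both sides. By Theorem 5.1 the surface stress is that of dust, so the shock is an Israel shell.

This is not the shock of [2]. In terms of the PG shift $\beta=\sqrt{2M/r}$, that shock has speed $-\frac23[\beta^3]/[\beta^2]$. Continuity of the induced metric in the PG patch would instead require $-\frac12[\beta^2]/[\beta]$ [4, 5]. The two speeds differ whenever $[\beta]\ne0$.

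We now identify when a shell forms. Let $R(\tau,\xi)$ be the LTB solution with the given data, so that $R_{\tau\tau}=-\xi/R^2$. Before its first SCS, the calculation of section 5.2 applies with $p=D=0$. The LTB solution therefore solves (26) with $\Pi=0$ and $X_\xi=kR_\xi/\Gamma$, and by uniqueness it is the limit.

Suppose that the first SCS lies on the ray $v=v_c$, and that the inner radius on this ray is positive. Then $v_c<v_*$. At the SCS, $R_\xi=0$ and $R_{\xi\tau\tau}=-1/R^2<0$. Since $R_\xi$ was positive earlier, its zero must be simple. Hence $X_\xi=0$ and $X_{\xi v}<0$ there.

If $\Pi$ vanished up to some later ray, (26) would reduce to ordinary differential equations in $v$, whose solution is $C^1$ in $\xi$. It would have $X_\xi<0$ just after $v_c$, which is impossible. So $\Pi$ is nonzero arbitrarily soon after $v_c$. A shell is then present, and by (29) it persists.

For $v_c<v_1<v_*$, weak-$*$ convergence gives $\sup\Pi^\varepsilon\ge c$ on $v\le v_1$ for small $\varepsilon$. By (25), $\sup I\ge c$. Since (5) gives $\rho\ge\rho_0e^{I/\varepsilon}$, we have shown the following.

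**Corollary 6.1.** *If the LTB solution has a first SCS on a ray $v=v_c$ with positive inner radius, then the inviscid limit equals it for $v\le v_c$ and contains a thin shell on every ray with $v_c<v<v_*$. For each $v_1\in(v_c,v_*)$ and small $\varepsilon$, the viscous density in $v\le v_1$ reaches at least $e^{c/\varepsilon}$. The exponential form of the bound on $J$ in Theorem 4.1 is therefore sharp.*

As an example, take $E=0$. Then $R^{3/2}=x^{3/2}-\frac32\sqrt{2M_0}\,\tau$, and the layer $x$ meets an SCS before reaching $r=0$ exactly when $\partial_x(M_0/x^3)>0$. This is the negative tidal force criterion of [2]. If it holds at $x_-$, for instance when $M_0\propto x^4$, Corollary 6.1 applies.

## 7. Conclusion

We have replaced the artificial viscosity of [2] by a viscous stress and followed the Einstein equations through the inviscid limit. There are three consequences.

1. Any positive bulk viscosity removes SCS from the collapse of a contracting annulus. Only $r\to0$ can end the evolution, although the density may become exponentially large in $1/\varepsilon$.
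2. Viscosity selects a single dust continuation, at the rate $\sqrt\varepsilon$. The junction conditions and the sticking of layers, which are imposed in the thin shell approach, follow here from a smooth matter model.
3. The shock picture of [2] survives in advanced time. Matter and vacuum share the patch (17), and the shock speed is (34). The shocks are timelike and move inwards, on either side of the apparent horizon.

We have not treated a regular centre, initially expanding regions, or causal theories of viscosity. We also do not know whether the rate in (28) is optimal.

## Appendix

We use three standard estimates [20, 21] for $\phi_t=(\mathsf a\phi_z)_z+\mathsf b\phi_z+\mathsf g$ on a bounded interval, with zero boundary values and smooth compatible initial data. All hold up to the boundary, in parabolic Hölder norms.

- **(P1)** If $\mathsf a\ge c>0$ and $\mathsf a,\mathsf b,\mathsf g$ are bounded, then $\phi$ is bounded in some Hölder norm.
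- **(P2)** If in addition $\mathsf a$ is Hölder continuous, then $\phi_z$ is bounded in some Hölder norm.
- **(P3)** If the coefficients and source in nondivergence form lie in $C^{\gamma,\gamma/2}$, there is a unique solution, and it obeys the Schauder estimate in $C^{2+\gamma,1+\gamma/2}$. The corresponding higher order estimates also hold.

**Local existence.** Take $p$ and $\mathbf z=(r,A,\rho,U,\Gamma)$ as unknowns, and define

$$M=\frac r2(1+U^2-\Gamma^2),\qquad\theta=-\frac p\varepsilon-\frac{2U}r,\qquad a=-\frac{p'}{\rho+p},\qquad\log\alpha=\int_x^{x_+}\frac{p_x\,dx}{\rho+p}.$$

Given $p\in C^{2+\gamma,1+\gamma/2}$, the equations for $\dot r,\dot A,\dot\rho,\dot U,\dot\Gamma$ form an ordinary differential system in $C^{1+\gamma}[x_-,x_+]$. On a short interval $[0,T]$, the functions $\mathbf z$ and $\mathbf z_x$ depend on $p$ in $C^{\gamma,\gamma/2}$ with a Lipschitz constant that tends to zero with $T$.

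In nondivergence form, the coefficients of (4) are smooth functions of $\mathbf z,\mathbf z_x,p,p_x$ and $\alpha$. Freezing the leading coefficient at $t=0$ and applying (P3) therefore gives a contraction for small $T$, and hence a unique solution. Repeated use of (P3) and the ordinary differential system gives smoothness for compatible data.

It remains to check the constraints

$$\mathcal C_1=r'-\Gamma,\qquad\mathcal C_2=U'-\Gamma\theta,\qquad\mathcal C_3=\Gamma'-U\theta-M/r^2+r\rho .$$

Modulo linear combinations of the $\mathcal C_i$, we have $M'=r^2\rho\Gamma$, and (4) is the last equation of (3). Using the commutator $[u,e]=au-\theta e$, direct substitution gives $\dot{\mathcal C}_1=\mathcal C_2-\theta\mathcal C_1$, and shows that $\dot{\mathcal C}_2$ and $\dot{\mathcal C}_3$ are also linear combinations of the $\mathcal C_i$. The constraints vanish initially, so they vanish throughout, and all of (3) holds.

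**Continuation.** Assume the bounds of section 4.3 on a bounded interval $[0,T)$. The bound on $\int\mathcal D\,dt$ puts $p_x$ in $L^2_tL^2_x$. Equation (16) and

$$\varepsilon(\log J)_{xt}=-\frac{\alpha\rho\,p_x}{\rho+p}\tag{A1}$$

then put $\rho_x$ and $J_x$ in $C^{1/2}_tL^2_x$. Since $\rho_t$, $J_t$, $r_t$ and $r_x$ are bounded, $\rho$, $J$ and $r$ are Hölder continuous.

Let $\mathcal V=\int J\,dx$, and make the bi-Lipschitz change of variable $z=\mathcal V^{-1}\int_{x_-}^xJ\,dx$. Equation (4) takes the form above on $0\le z\le1$, with $\mathsf b,\mathsf g$ bounded and

$$\mathsf a=\frac{\varepsilon r^4\mu}{\mathcal V^2(\rho+p)^2}.$$

By (P1), $p$ is Hölder continuous. So is

$$\log\mu=\log\rho_0(x_+)-\int_x^{x_+}\frac{\rho_x\,dx}{\rho+p},$$

and hence so is $\mathsf a$. By (P2), $p_x$ is Hölder continuous, and (16) and (A1) give the same for $\rho_x$ and $J_x$. By (3), $U$ and $\Gamma$ are Lipschitz.

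Estimate (P3) now bounds $p$ in $C^{2+\gamma,1+\gamma/2}$ for some $\gamma>0$, and the constraints bound $\mathbf z$ in $C^{1+\gamma}$, uniformly up to $T$. Local existence then extends the solution beyond $T$.
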